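\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}

\title{A Simple Proof of the Tight Approximation Bounds\\ for Guillotine Strip Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{Guillotine Strip Packing} problem (GSP) asks for a lowest packing of $n$
rectangles into a strip of width $W$, among the packings that can be taken apart by
edge-to-edge cuts. Khan, Lonkar, Maiti, Sharma and Wiese gave a polynomial time
$(3/2+\eps)$-approximation and a pseudo-polynomial time $(1+\eps)$-approximation for GSP,
and both ratios are essentially optimal. We give a short proof of both results. Our
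algorithms merge the input into $O_\eps(1)$ rectangles and pack these by exhaustive search.
The analysis needs no $\mathsf L$-shaped compartments, no resource augmentation lemma and no
generalized assignment problem. It relies only on Carath\'eodory's theorem and the classical
bound for Next-Fit-Decreasing-Height. As a by-product, the running time of the
$(3/2+\eps)$-approximation drops from $n^{O_\eps(1)}$ to $O_\eps(n\log n)$.
\end{abstract}

\section{Introduction}

An instance of \textsc{Strip Packing} (SP) consists of an integer $W$ and a set $I$ of $n$
open axis-parallel rectangles, called \emph{items}. Item $i$ has a positive integer width
$w_i\le W$ and a positive integer height $h_i$. A \emph{packing} translates the items to
pairwise disjoint positions in $[0,W]\times[0,\infty)$, and its \emph{height} is the largest
$y$-coordinate of a top edge. The height is to be minimized. The best ratio known in
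polynomial time is $5/3+\eps$~\cite{HJPS}, while \textsc{Partition} rules out any ratio below
$3/2$ unless $\mathsf P=\mathsf{NP}$. In pseudo-polynomial time the threshold is
$5/4$~\cite{HJRS,JR}.

Many cutting machines can only split a piece of material from one edge to the opposite edge.
Accordingly, a packing is called \emph{guillotine separable}, or \emph{guillotine} for short, if
it has at most one item, or if some horizontal or vertical line meets no item and splits it
into two nonempty guillotine packings. In \textsc{Guillotine Strip Packing} (GSP) only such
packings are allowed. We write $\opt$ for their minimum height.

The bound of $3/2$ holds for GSP as well, and GSP is strongly $\mathsf{NP}$-hard. Khan,
Lonkar, Maiti, Sharma and Wiese~\cite{KLMSW} matched these lower bounds with a
$(3/2+\eps)$-approximation in time $n^{O_\eps(1)}$ and a $(1+\eps)$-approximation in time
$(nW)^{O_\eps(1)}$. Their proof, the only one we know of, starts from a decomposition of
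guillotine packings into boxes and $\mathsf L$-shaped compartments~\cite{KMSW}. It splits the
compartments into boxes and refines the boxes, using a guillotine version of the resource
augmentation lemma of~\cite{GGIHKW}. The algorithms then guess the resulting containers and
fill them by solving generalized assignment problems.

\subsection{Our Contribution}

We reprove both algorithmic results (Theorems~\ref{thm:pptas} and~\ref{thm:poly}) without
these tools. The proof rests on the following observation. Draw equally spaced horizontal grid
lines, and suppose that every item either begins and ends on grid lines or lies between two
consecutive ones. Then \emph{a horizontal cut can always be moved to a grid line}. With only
constantly many possible cuts, a short induction rearranges the entire packing into constantly
many shelves (Structural lemma~1). This is what makes $\mathsf L$-shaped regions unnecessary.

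Using this lemma, we show that the items of very small height can be sorted by width and stacked
into bundles of equal height, without any knowledge of the optimal packing. This leaves an
instance with integer heights whose optimum is bounded by a constant. For such an instance the
same lemma says that the items can be glued into constantly many rectangles, and a dynamic
program lists all ways of doing so. This gives the $(1+\eps)$-approximation.

For the ratio $3/2+\eps$, no search over gluings is needed. We glue any two items of equal
height that are both tall or both very narrow. Constantly many items remain, and a
rearrangement into five boxes (Structural lemma~2) shows that the optimum grows by a factor of
at most $3/2$.

Several ingredients come from earlier work. Three ideas are from~\cite{KLMSW}: merging columns
that are cut at the same heights, swapping pieces to bring the tall items to the floor, and
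lifting part of the packing by half its height to open an empty box. There, columns are merged
only inside boxes that have already been cleared of items of small height. The sorted stack and
the proof of Lemma~\ref{lem:rows} follow the linear grouping technique of Fernandez de la Vega
and Lueker~\cite{FL} and of Kenyon and R\'emila~\cite{KR}. Setting aside medium items and
rounding large heights is standard, see e.g.~\cite{NW}. Merging small objects into blocks is
familiar from scheduling~\cite{AAWY} and dynamic storage allocation~\cite{BKKRT}. We prove
everything that we use from these sources.

\subsection{Other related work}

When all heights are small compared to the optimum, SP has an approximation scheme that outputs
guillotine packings~\cite{KR}, and four stages of cuts suffice~\cite{SW}. Bansal, Lodi and
Sviridenko~\cite{BLS} gave an asymptotic approximation scheme for guillotine bin packing, by
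showing that constantly many stages are nearly optimal. The compartments mentioned above were
introduced for the pseudo-polynomial time approximation scheme for guillotine
knapsack~\cite{KMSW}, where the packing may not be enlarged in either direction.

\section{Pseudo-polynomial time approximation scheme}\label{sec:pptas}

A \emph{box} is an axis-parallel rectangle. By induction on the number of items, the following
operations produce guillotine packings from guillotine packings.
\begin{itemize}
\item[(G1)] Replacing an item by a guillotine packing that lies inside it. This includes
deleting an item, shrinking it, and slicing it horizontally.
\item[(G2)] Placing packings side by side, or on top of each other.
\item[(G3)] Stretching a packing, together with its items, in the vertical direction.
\end{itemize}
A packing is \emph{integral} if all top and bottom edges have integer $y$-coordinates. To
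\emph{glue} items of equal height means to place them side by side and treat them as one item.
By (G1), a guillotine packing of the glued items yields one of the original items. Running
times count arithmetic operations.

Assume that $q:=1/\eps$ is an integer and that $q\ge6$. Let $H$ be a number with
$\opt\le H\le(1+\eps)\opt$; we find it in Section~\ref{sec:alg1}. The items have total area at
most $WH$, and the intervals $(q^{-5j-1}H,\,q^{-5j+4}H]$ for $j=1,\dots,q$ are disjoint. Hence
for some $j$, the items whose height lies in the $j$-th interval have total area at most
$\eps WH$. We rescale all heights so that $H=q^{5j}$, which turns this interval into
$(\eps,q^4]$. We call an item $i$
\begin{itemize}
\item \emph{big} if $h_i>q^4$;
\item \emph{medium} if $\eps<h_i\le q^4$;
\item \emph{flat} if $h_i\le\eps$.
\end{itemize}
Put $K:=(1+3\eps)H=(q+3)q^{5j-1}$. This is an even integer, and $K\le2q^{5q}=O_\eps(1)$.

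\begin{definition}[Bundles]
Let $F$ be a finite set of rectangles. Stack them from height $0$ upwards in order of
non-increasing width, each occupying a half-open interval $[y,y')$ of heights. Let $w_F(y)$ be
the width of the rectangle at height $y$, and let $w_F(y)=0$ above the stack. For every integer
$r\ge0$ with $w_F(r)>0$, the \emph{$r$-th bundle} of $F$ is a rectangle of width $w_F(r)$ and
height~$1$.
\end{definition}

The \emph{rounded instance} $J$ consists of the big items, with their heights rounded up to
integers, and the bundles of the set of flat items. It has at most $n$ items, all of integer
width and height, and it can be computed in time $O_\eps(n\log n)$. Both of our algorithms work
on $J$, which the next lemma justifies.

\begin{lemma}[Rounding lemma]\label{lem:round}\leavevmode
\begin{enumerate}
\item[(a)] $J$ has an integral guillotine packing of height at most $K$.
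\item[(b)] A guillotine packing of $J$ of height $K'$ can be turned, in time $O(n\log n)$, into
a guillotine packing of $I$ of height at most $(1+\eps)K'+3\eps H$.
\end{enumerate}
\end{lemma}

We prove it in Section~\ref{sec:round}, using the following structure.

\begin{definition}[Shelf]
A \emph{shelf} is a box with integer $y$-coordinates, together with a set of items, such that
\begin{itemize}
\item the box has height $1$ and the items can be packed into it, or
\item all the items have the same height as the box, and they fit into it side by side.
\end{itemize}
\end{definition}
If the items have integer heights, then the first case is a special case of the second.

\begin{lemma}[Structural lemma 1]\label{lem:s1}
Let $N\ge1$ be an integer. Consider a guillotine packing in a box $[0,w]\times[0,N]$ in which
every item has its top and bottom edges at integer heights, or lies in a \emph{band}
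$[0,w]\times[k,k+1]$ with $k\in\mathbb Z$. Then the items can be distributed among at most
$3^{N-1}$ shelves whose boxes form a guillotine packing in $[0,w]\times[0,N]$.
\end{lemma}

\subsection{Proof of Structural Lemma 1}

We use induction on $N$. For $N=1$ the whole box is a shelf, so let $N\ge2$. Project the items
to the $x$-axis. Each connected component $X$ of the union of these open intervals defines a
\emph{column} $X\times[0,N]$. Call a height $y\in(0,N)$ \emph{free} in a column if the horizontal
line at height $y$ meets no item of that column.

We claim that \emph{each column either consists of a single item of height $N$ or has a free
integer height.} If a column has at least two items, then by (G1) some line separates them. This
line is not vertical, because $X$ is connected. So the column has a free height $y$. The same is
true if it has a single item of height less than $N$. Suppose that $k<y<k+1$ for an integer $k$.
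An item that meets the line at height $k$ or $k+1$ lies in no band, so its top and bottom edges
are at integer heights. It therefore extends at least one unit above and below that line, and
meets the line at height $y$. Hence no item of the column meets the line at height $k$ or
$k+1$. As $N\ge2$, one of these two heights lies in $(0,N)$, which proves the claim.

Label each column with one of its free integer heights, or with $N$ if it is a single item of
height $N$. Reorder the columns so that equal labels are consecutive. The columns with label $N$
form one shelf. For $1\le k<N$, the columns with label $k$ form a box, and a horizontal cut
splits it into two boxes of heights $k$ and $N-k$. By (G1) and (G2), each of them contains a
guillotine packing, so the induction hypothesis applies to both. The resulting shelves form a
guillotine packing by (G2), and their number is at most
\[
1+\sum_{k=1}^{N-1}\bigl(3^{k-1}+3^{N-k-1}\bigr)=3^{N-1}. \tag*{$\square$}
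\]

\subsection{Proof of the Rounding Lemma}\label{sec:round}

Let $L:=q^3$. We first consider the bundles of a single box. A \emph{row} is a box of height $1$
in which bundles are placed side by side.

\begin{lemma}\label{lem:rows}
If a set $F$ of rectangles can be packed into a box of width $c$ and height $L$, then the
bundles of $F$ fit into $(1+3\eps)L$ rows of width $c$.
\end{lemma}

\begin{proof}
Let $b_r:=w_F(r)$ and $s:=q^2=\eps L$. The function $w_F$ is non-increasing and at most $c$, and
its integral is the area of $F$, which is at most $cL$. Therefore
\[
\sum_{r\ge0}b_r\le(L+1)c,
\qquad\text{and}\qquad
b_r\le cL/r\le\eps c\quad\text{for all } r\ge s^2 .
\]
We first place the bundles with $r<s^2$. For $0\le g<s$, let \emph{group $g$} consist of the
bundles with $gs\le r<(g+1)s$. They have width at most $b_{gs}$. Let $0,\dots,d$ be the nonempty
groups. Each bundle of group $0$ gets its own row.

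For $g=1,\dots,d$, give colour $g$ to the parts of the rectangles that lie between the heights
$(g-1)s$ and $gs$ in the sorted stack. These parts have total height $s$, and each has width at
least $b_{gs}$. Now return to the packing of $F$ in the box, and let $v_g(y)$ be the number of
parts of colour $g$ that the horizontal line at height $y$ meets. Then
\[
\sum_{g=1}^d v_g(y)\,b_{gs}\le c\quad\text{for all }y,
\qquad\text{and}\qquad
\int_0^L v_g(y)\,dy=s\quad\text{for all }g .
\]
So $(s/L,\dots,s/L)\in\mathbb R^d$ lies in the convex hull of the finitely many vectors
$v(y)=(v_1(y),\dots,v_d(y))$. By Carath\'eodory's theorem, it is a convex combination
$\sum_k\lambda_kv(y_k)$ of at most $d+1\le s$ of them. For each $k$ take
$\lceil\lambda_kL\rceil$ rows, and reserve in each of them $v_g(y_k)$ slots of width $b_{gs}$,
for every $g$. These are at most $L+s$ rows, and they offer at least $s$ slots to each of the
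groups $1,\dots,d$. So all groups fit into $L+2s=(1+2\eps)L$ rows.

Add empty rows until there are $(1+3\eps)L$, and push the bundles in each row to the left.
Insert the bundles with $r\ge s^2$ one by one into any row with enough room. If one of them did
not fit, every row would be filled to more than $(1-\eps)c$. The bundles would then have total
width more than $(1-\eps)(1+3\eps)Lc\ge(1+\eps)Lc\ge(L+1)c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
(a) Take an optimal packing, which lies in $[0,W]\times[0,H]$. Draw horizontal grid lines at the
multiples of $L$; note that $L$ divides $H$. Delete the medium items and slice the flat items
along the grid lines. Shrink each big item $i$ to its \emph{core}, the part between the lowest
and the highest grid line that its closure meets. Since $h_i>qL$, the core has height more than
\[
h_i-2L>(1-2\eps)h_i>L .
\]
By (G1) the packing is still guillotine. Apply Lemma~\ref{lem:s1} with $L$ as the unit of
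height. We obtain a guillotine packing of shelves whose $y$-coordinates are multiples of $L$.
The shelves of height $L$ contain only slices of flat items; let $F_1,\dots,F_p$ be their
contents. The other shelves contain cores side by side.

Stretch the shelves and the cores by the factor $1+3\eps$. The total height is now at most $K$,
and their $y$-coordinates are multiples of the integer $(1+3\eps)L$. The stretched core of a big
item $i$ has an integer height of at least $(1+3\eps)(1-2\eps)h_i\ge h_i$, where we use
$\eps\le1/6$. So it can hold the rounded item. By Lemma~\ref{lem:rows}, the stretched shelf of
$F_k$ can hold the bundles of $F_k$ in rows. By (G1)--(G3), this is an integral guillotine
packing of the rounded big items and of the bundles of $F_1,\dots,F_p$.

It remains to replace these bundles by the bundles of the set $F$ of all flat items. For $x>0$,
let $T_F(x)$ be the total height of the rectangles in $F$ of width at least $x$. We have
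$w_F(r)\ge x$ if and only if $r<T_F(x)$. Hence $F$ has exactly $\lceil T_F(x)\rceil$ bundles of
width at least $x$, and likewise for each $F_k$. Slicing preserves widths and total heights, so
\[
\lceil T_F(x)\rceil=\Bigl\lceil\sum_{k=1}^pT_{F_k}(x)\Bigr\rceil
\le\sum_{k=1}^p\lceil T_{F_k}(x)\rceil\qquad\text{for all }x>0 .
\]
Thus, for every $r$, the $r$-th widest bundle of $F$ fits into the place of the $r$-th widest
among the bundles of $F_1,\dots,F_p$.

(b) Stretch the packing by the factor $1+\eps$, and put each big item into its rounded copy.
Consider the flat items whose bottom edges lie in $[r,r+1)$ in the sorted stack. They have width
at most $w_F(r)$ and total height at most $1+\eps$, so we can stack them inside the stretched
$r$-th bundle. The medium items have total area at most $\eps WH$ and heights at most
$q^4\le\eps H$. By Lemma~\ref{lem:nfdh} they have a guillotine packing of height at most
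$3\eps H$, which we place on top.
\end{proof}

\subsection{Algorithm}\label{sec:alg1}

Let $M$ be the larger of $\max_ih_i$ and $\frac1W\sum_iw_ih_i$, before rescaling. By
Lemma~\ref{lem:nfdh} we have $M\le\opt\le3M$. So one of the values $(1+\eps)^kM$ with
$0\le k\le\lceil\log_{1+\eps}3\rceil$ is a valid choice of $H$. We try them all and output the
lowest packing found. A value is skipped if $J$ has area more than $WK$, or if the search below
finds no packing. This does not happen for the valid one.

Let $m:=3^{K-1}$. By Lemma~\ref{lem:round}(a) and Lemma~\ref{lem:s1}, we can glue $J$ into at
most $m$ items, one per shelf, that have a guillotine packing of height at most $K$. We find such
a gluing by dynamic programming. A \emph{state} is a list of $m$ pairs in
$\{1,\dots,K\}\times\{0,\dots,W\}$, giving the height and the current width of each glued item.
We start from all states whose widths are zero and process the items of $J$ in turn. An item may
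be added to any entry of its own height, as long as the width stays at most $W$. After each item
we store the reachable states, each with one predecessor. There are at most $(K(W+1))^m$ states.

For each final state, we pack its at most $m$ nonempty entries optimally by exhaustive search
(Lemma~\ref{lem:brute}). Some state gives height at most $K$. Lemma~\ref{lem:round}(b) then
yields a guillotine packing of $I$ of height at most
\[
(1+\eps)K+3\eps H\le(1+8\eps)H\le(1+O(\eps))\opt .
\]
Rescaling $\eps$ gives our first theorem.

\begin{theorem}\label{thm:pptas}
For every $\eps>0$, GSP has a $(1+\eps)$-approximation algorithm that runs in time
$(nW)^{O_\eps(1)}$.
\end{theorem}

\section{Polynomial time $(\frac32+\eps)$-approximation}\label{sec:poly}

We keep the instance $J$ and the even integer $K$ of Section~\ref{sec:pptas}. Call an item
\emph{tall} if its height exceeds $K/2$. Let $J^*$ arise from $J$ by gluing, for each height
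above $K/2$, all items of that height into one, and then adding a \emph{spare} item $D$ of width
$2W/K$ and height $K/2$. The place of $D$ will later take the narrow items that fit nowhere
else.

\begin{lemma}[Structural lemma 2]\label{lem:s2}
$J^*$ has an integral guillotine packing of height at most $3K/2$.
\end{lemma}

\subsection{Proof of Structural Lemma 2}

Take the packing of $J$ from Lemma~\ref{lem:round}(a). Cut the box $[0,W]\times[0,K]$
recursively, always along a side of an item and never through an item, until every piece is
empty or equal to an item. All pieces, including the intermediate ones, have integer
$y$-coordinates. Go through the cuts from first to last. Whenever a horizontal cut leaves an upper
part of greater height than the lower part, exchange the two parts with all their contents.
Afterwards, the upper part of every horizontal cut has height at most $K/2$.

Call a piece \emph{high} if its height exceeds $K/2$, and call it a \emph{pillar} if it is high
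and contains no other high piece. A high piece that is not a pillar is either cut vertically into
two high pieces, or cut horizontally with only the lower part high. Starting from the whole box,
it follows that the pillars stand side by side on the floor and have total width $W$. Any two
pieces are nested or have disjoint interiors, so each item lies inside a pillar or outside all of
them. Every tall item is itself a pillar.

The pillars have at most $K/2$ different heights. So there is an integer $t$ with $K/2<t\le K$
such that the pillars of height $t$ have total width $W_=\ge2W/K$. Let $W_>$ be the total width
of the pillars of height greater than $t$. An item outside the pillars lies above every pillar
whose $x$-range it overlaps. In particular, it lies above the line $y=K/2$. We repack everything
into five boxes, some possibly degenerate (see Figure~\ref{fig:five}).
\begin{itemize}
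\item $B_1=[0,W_>]\times[0,K]$ receives the pillars of height greater than $t$, with their
contents, side by side and sorted by height.
\item $B_2=[W_>,W]\times[0,t]$ receives the other pillars in the same way.
\item $B_3=[W_>,W_>+W_=]\times[t,t+K/2]$ receives $D$.
\item $B_4=[W_>+W_=,W]\times[t,t+K/2]$ receives the items outside the pillars whose bottom edges
are below $y=t$. These items lie between $y=K/2$ and $y=K$, and they avoid the $x$-ranges of
all pillars of height at least $t$. So they fit, once these ranges are cut out and the remaining
parts are pushed together.
\item $B_5=[0,W]\times[t+K/2,3K/2]$ receives the remaining items. They lie between $y=t$ and
$y=K$, and we move them up by $K/2$.
\end{itemize}
The packing in each box is integral, and it is guillotine by (G1) and (G2). Since $t+K/2\ge K$,
the cuts $y=t+K/2$, $x=W_>$, $y=t$ and $x=W_>+W_=$, in this order, separate the five boxes.
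Finally, pillars of equal height lie in the same box, and we may order them so that the tall
items among them are consecutive. These items can then be glued. \hfill$\square$

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.85cm,y=0.62cm]
\draw[fill=gray!40] (0,0) rectangle (2.5,4);
\draw[fill=gray!40] (2.5,0) rectangle (8,2.8);
\draw (2.5,2.8) rectangle (4.3,4.8);
\draw[fill=gray!12] (4.3,2.8) rectangle (8,4.8);
\draw[fill=gray!12] (0,4.8) rectangle (8,6);
\draw[very thick] (0,0) rectangle (8,6);
\node at (1.25,2) {$B_1$}; \node at (5.25,1.4) {$B_2$};
\node at (3.4,3.8) {$B_3$}; \node at (6.15,3.8) {$B_4$};
\node at (4,5.4) {$B_5$};
\node[left] at (0,4) {$K$};
\node[right] at (8,2.8) {$t$};
\node[right] at (8,4.8) {$t+K/2$};
\node[right] at (8,6) {$3K/2$};
\node[below] at (2.5,0) {$W_>$}; \node[below] at (8,0) {$W$};
\end{tikzpicture}
\caption{The five boxes. The pillars go to $B_1$ and $B_2$, the items above them go to $B_4$
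and $B_5$, and $B_3$ is left for the spare item.}
\label{fig:five}
\end{figure}

\subsection{Algorithm for polynomial time $(\frac32+\eps)$-approximation}

We find $H$ as in Section~\ref{sec:alg1}. Let $m':=3^{3K/2}$ and $\omega:=W/(Km')$. Call an item
\emph{narrow} if it is not tall and its width is at most $\omega$. The algorithm has three steps.
\begin{enumerate}
\item For each height above $K/2$, glue all items of $J$ of that height into one.
\item While two narrow items have the same height, glue them. Let $J'$ be the resulting instance.
\item Pack $J'$ optimally by exhaustive search (Lemma~\ref{lem:brute}).
\end{enumerate}

\begin{lemma}\label{lem:glued}
$J'$ has at most $K^2m'+K$ items, and it has a guillotine packing of height at most $3K/2$.
\end{lemma}

\begin{proof}
The total area of $J'$ is at most $WK$ and all heights are at least $1$. So at most
$WK/\omega=K^2m'$ items are wider than $\omega$. Among the others there is at most one of each
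height $1,\dots,K$.

Call the items of $J'$ that are made of narrow items of $J$ \emph{blocks}. A block has height at
most $K/2$ and width at most $2\omega$. Apply Lemma~\ref{lem:s1} to the packing of $J^*$ from
Lemma~\ref{lem:s2}. We obtain at most $m'$ shelves, each containing items of its own height side
by side. Remove the narrow items of $J$, and push the other items to the left within their
shelves. For each $h$, the total free width in the shelves of height $h$ is now at least the
total width of the blocks of height $h$.

Insert blocks into shelves of their own height for as long as any block fits. If a block of
height $h$ is left over, then every shelf of height $h$ has free width less than $2\omega$. So
the leftover blocks of height $h$ have total width at most $2\omega$ times the number of shelves
of height $h$. Summing over $h$, all leftover blocks have total width at most $2\omega m'=2W/K$.
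We put them side by side in the place of $D$. By (G1), this is a guillotine packing of $J'$.
\end{proof}

Steps 1 and 2 take one pass over $J$, in which we keep one unfinished item for each height.
By Lemma~\ref{lem:glued}, Step 3 takes time $O_\eps(1)$ and returns a packing of height at most
$3K/2$. We undo the gluing and apply Lemma~\ref{lem:round}(b). The result is a guillotine packing
of $I$ of height at most
\[
\tfrac32(1+\eps)K+3\eps H\le\bigl(\tfrac32+10\eps\bigr)H\le\bigl(\tfrac32+O(\eps)\bigr)\opt .
\]
Rescaling $\eps$ gives our second theorem.

\begin{theorem}\label{thm:poly}
For every $\eps>0$, GSP has a $(3/2+\eps)$-approximation algorithm that runs in time
$O_\eps(n\log n)$.
\end{theorem}

\section{Conclusion and Open problems}

Both tight bounds for GSP follow from gluing the input into constantly many rectangles. The
constant hidden in Theorem~\ref{thm:poly} is triply exponential in $q\log q$, where
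$q=\Theta(1/\eps)$, and it would be interesting to reduce it. For SP without the guillotine
constraint, a column need not have a free height and pillars need not exist. Our argument
therefore does not decide whether SP has a polynomial time $(3/2+\eps)$-approximation.

\appendix
\section{Tools}

\subsection{Next Fit Decreasing Height}

This algorithm sorts the items by non-increasing height and places them from left to right in
horizontal levels, opening a new level whenever the next item does not fit. Its output is
guillotine by (G2).

\begin{lemma}[\cite{CGJT}]\label{lem:nfdh}
Given at most $n$ items of width at most $W$, height at most $h$ and total area $A$,
Next-Fit-Decreasing-Height computes in time $O(n\log n)$ a packing of height at most $2A/W+h$ in
a strip of width $W$.
\end{lemma}

\subsection{Exhaustive search}

\begin{lemma}\label{lem:brute}
An optimal guillotine packing of $p$ items can be computed in time $p^{O(p)}$.
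\end{lemma}

\begin{proof}
Enumerate the $p^{O(p)}$ binary trees whose leaves are the items and whose inner nodes are
marked \emph{beside} or \emph{above}. Compute a box for each node, from the leaves upwards. At a
node marked \emph{beside}, add the widths of the children and take the larger height. At a node
marked \emph{above}, add the heights and take the larger width. By (G2), each tree describes a
guillotine packing inside the box of its root. Conversely, by induction on the number of items,
the cuts of any guillotine packing give a tree whose root box is no wider and no higher than the
bounding box of the packing. So we return a tree of least height among those of width at most
$W$.
\end{proof}

\end{document}
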